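# Negated String Containment is in NP: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The not-contains constraint asks for values of string variables, each taken from a regular language, under which one given term is not a factor of another. Havlena, Hečko, Holík, and Lengál stated in 2025 that this problem is decidable, in ExpSpace. We give a short, elementary proof of their theorem. We show that a satisfiable constraint has a model whose values are products of polynomially many powers of short words, with exponents of polynomially many bits. The problem is therefore NP-complete.

## 1 Introduction

String constraints arise in the symbolic execution and security analysis of programs that manipulate text [17]. Their classical core, word equations, is decidable [14] and lies in PSpace [15]. The statement that one string contains another is itself a word equation. Its negation, ¬Contains, is harder to handle, because it requires a mismatch at every offset.

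The first exact procedures for ¬Contains, by Abdulla et al. [1] and Chen et al. [5], require *flat* languages, that is, finite unions of languages $v_0u_1^*v_1\cdots u_m^*v_m$. They translate the constraint to Presburger arithmetic. To our knowledge, the only treatment of arbitrary regular languages is that of Havlena, Hečko, Holík, and Lengál [9], who give an ExpSpace bound and suggest that NP may be attainable. They normalize the automata and replace every non-flat variable that occurs on both sides by a fresh symbol. They then underapproximate the other non-flat languages by flat ones and call the procedure of [5]. The underapproximation is the longest part, and it needs Γ-expansions, prefix and suffix trees, and a detailed analysis of periodic overlaps. The replacement step, as stated in the arXiv version, does not preserve unsatisfiability (Example 10 below).

In this paper, we prove that satisfiability of $\neg\mathrm{Contains}(\mathcal N,\mathcal H)\land\Phi$ is in NP, for arbitrary terms $\mathcal N,\mathcal H$ and arbitrary regular constraints $\Phi$ given by nondeterministic automata. This contains the main theorem of [9] together with its complexity bound. The proof starts from any model and simplifies it by cutting and pasting loops in runs of the automata. It needs no normalization, no distinction between flat and non-flat languages, and no result of [5] or [9]. Apart from textbook facts, decidability and the ExpSpace bound use only the standard bound on solutions of integer programs. Membership in NP also uses pattern matching on compressed strings.

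Several ideas come from earlier work. From [9] we take the separate treatment of variables that occur only in the haystack, and the use of a long word with no self-overlap to force an alignment (compare [11]). Certifying a difference between strings by lengths and two positions comes from [3, 5]. The arithmetic encoding in Section 6 is in the spirit of [1, 5], and guessing a compressed solution goes back to [16].

## 2 Preliminaries

**Words.** We work over a finite alphabet $\Sigma$. Positions are numbered from 0, $w[i]$ is the letter of $w$ at position $i$, and $w[i,j)$ is the factor at positions $i,\dots,j-1$. We write $u^\omega$ for $uuu\cdots$. If $x,y$ are non-empty, then $yx$ is a *proper rotation* of $xy$. A word is *primitive* if it is not of the form $v^k$ with $k\ge2$. Commuting words are powers of a common word [13], so a primitive word differs from all its proper rotations. A word is *unbordered* if none of its non-empty proper prefixes is also a suffix. Two different occurrences of an unbordered word cannot overlap.

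**Weight.** The *weight* $\|w\|$ is the least value of $|u_1|+\dots+|u_m|$ over all factorizations $w=u_1^{k_1}\cdots u_m^{k_m}$ with non-empty *bases* $u_i$. The exponents are not counted. We have
$$\|w\|\le|w|,\qquad \|vw\|\le\|v\|+\|w\|,\qquad \|f\|\le3\|w\|\ \text{ for every factor } f \text{ of } w.$$
The last bound holds because every factor of $u^k$ has the form $xu^jy$ with $|x|,|y|\le|u|$.

**Automata.** Automata are nondeterministic and have no $\epsilon$-transitions. We write $q\xrightarrow{w}r$ if there is a run over $w$ from state $q$ to state $r$. If $q\xrightarrow{w}q$, then $w$ is a *loop* at $q$.

**The ¬Contains constraint.** A *term* is a word over letters and variables. A constraint is a formula $\varphi=\neg\mathrm{Contains}(\mathcal N,\mathcal H)\land\Phi$, where the *needle* $\mathcal N$ and the *haystack* $\mathcal H$ are terms and $\Phi$ gives an automaton $\mathcal A_x$ for each variable $x$. An *assignment* $\sigma$ maps variables to words and extends to terms by substitution. It is a *model* if each $\mathcal A_x$ accepts $\sigma(x)$ and $\sigma(\mathcal N)$ is not a factor of $\sigma(\mathcal H)$.

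We assume that every variable occurs in $\mathcal N$ or $\mathcal H$, since any other variable needs only an emptiness test. Throughout, $n$ is the size of $\varphi$. In particular, $|\mathcal N|,|\mathcal H|<n$, there are at most $n$ variables, and each automaton has at most $n$ states. The following lower bound is known.

**Theorem 1** ([5, Theorem 7.5]). *Deciding whether a ¬Contains constraint has a model is NP-hard.*

### 2.1 Lemmas in the Toolbox

The first lemma makes a word light while keeping its length and a few chosen letters. Its proof is the usual cycle-collecting argument for unary automata (compare [6]).

**Lemma 2 (Flattening).** *Let $q\xrightarrow{w}r$ and let $S$ be a set of positions of $w$. There is a word $w'$ with $q\xrightarrow{w'}r$, $|w'|=|w|$, and $\|w'\|<3n^2(|S|+1)$ that agrees with $w$ on $S$.*

*Proof.* The positions in $S$ split $w$ into $|S|+1$ segments, which we treat separately. So assume $S=\emptyset$.

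View the run as a sequence of states, and protect the first occurrence of each state. As long as some $n+1$ consecutive entries are unprotected, two of them are equal, and we cut out the loop between them. Each such loop has length at most $n$. The run that remains reads fewer than $n(n+1)$ letters and still visits every state of the original run.

For each $d\le n$, let $e_d$ be the number of loops of length $d$ that were cut out. If $e_d>0$, choose one of them and insert its $e_d$-th power at a visit of its state in the remaining run. This restores the length. The weight is less than $n(n+1)+(1+\dots+n)\le3n^2$. ∎

Next we show that a heavy word has many places where its run could have read something else.

**Definition 3 (Branching word).** A word $w$ accepted by an automaton is *branching* if there are a state $q$ and a factorization $w=w_0\,\ell_1\cdots\ell_n\,w_1$ such that

- $w_0$ leads from an initial state to $q$, and $w_1$ leads from $q$ to a final state, and
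- each $\ell_i$ is a loop at $q$, and there is a loop $\ell_i'\ne\ell_i$ at $q$ with $|\ell_i'|=|\ell_i|$.

**Lemma 4.** *Every accepted word $w$ with $\|w\|>3n^4$ is branching.*

*Proof.* Fix an accepting run. Call a segment of $w$ *rigid* if no other word of the same length leads from its first state to its last state. By Lemma 2, a rigid segment has weight less than $3n^2$.

Repeatedly cut off the shortest non-rigid prefix. This gives $w=f_1\cdots f_mf$, where $f$ is rigid and each $f_i$ is a rigid segment followed by one letter. Hence $\|w\|\le3n^2(m+1)$, and so $m+1>n^2$. Among the states reached after $f_1\cdots f_i$ for $0\le i\le m$, some state $q$ therefore appears at least $n+1$ times. These visits delimit $n$ consecutive loops at $q$. Each loop contains some $f_i$, which can be exchanged for a different word of the same length. ∎

A branching word also supplies long unbordered words of small weight. We use the classical observation that Lyndon words are unbordered [13], and include its proof.

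**Lemma 5.** *Suppose that a state $q$ has two different loops of the same length. Then there are arbitrarily long unbordered words $\lambda$ with $\|\lambda\|\le42n^2$ such that $c\lambda d$ is a loop at $q$ for some words $c,d$ shorter than $n$.*

*Proof.* Let $u$ be a shortest non-empty loop at $q$, so $|u|\le n$. One of the two given loops differs from $u^\omega$ at some position. Flattening it while keeping this position gives a loop $v$ with $\|v\|\le6n^2$ that is not a prefix of $u^\omega$. Let $\gamma=u^tv$ for any $t$ so large that $|\gamma|\le2(t-1)|u|$.

The word $\gamma$ is primitive. Otherwise it has a period $\pi\le|\gamma|/2\le(t-1)|u|$. Let $i\ge t|u|$ be the first position where $\gamma$ differs from $u^\omega$. Then
$$\gamma[i]=\gamma[i-\pi]=\gamma[i-\pi-|u|]=\gamma[i-|u|]=u^\omega[i],$$
a contradiction.

Let $\lambda=\gamma_2\gamma_1$ be the lexicographically least rotation of $\gamma=\gamma_1\gamma_2$. It is strictly smaller than all its proper rotations. Suppose that $\lambda=bx=yb$ with $b,x$ non-empty. Then $bx<by$ and $yb<xb$, so both $x<y$ and $y<x$, which is impossible. Thus $\lambda$ is unbordered. Also, $\|\lambda\|\le6\|\gamma\|\le42n^2$.

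Finally, $\lambda$ is a loop at the state $r$ that the loop $\gamma$ reaches after $\gamma_1$. Let $c$ and $d$ be shortest words leading from $q$ to $r$ and from $r$ to $q$. ∎

The following two published results are needed only in Section 6.

**Fact 6** ([8]). *If a system of linear inequalities in $M$ unknowns with integer coefficients has an integer solution, then it has one with entries of absolute value at most $(M+1)\Delta$. Here $\Delta\geq 1$ is any bound on the absolute values of the subdeterminants of the augmented matrix.*

If the entries of that matrix have absolute value at most $C\ge1$, we can take $\Delta=(M+1)!\,C^{M+1}$, however many inequalities there are.

**Fact 7** (see [10]). *Given two words by straight-line programs (context-free grammars that generate one word each), one can decide in polynomial time whether the first is a factor of the second.*

## 3 Overview

The combinatorial content of the paper is the following statement.

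**Theorem 8.** *A satisfiable constraint has a model in which every value has weight $O(n^6)$.*

*Proof.* Take any model $\sigma$. There are two cases.

1. *Some variable of $\mathcal N$ has a value of weight greater than $3n^4$.* This value is branching by Lemma 4. Theorem 9 in Section 4 then gives a model with all weights in $O(n^3)$.
2. *No variable of $\mathcal N$ has such a value.* Then $\|\sigma(\mathcal N)\|\le3n^5$. We apply Theorem 14 in Section 5 to each variable outside $\mathcal N$ in turn. This leaves the needle unchanged and gives each of these variables weight $O(n^6)$. ∎

In the first case, we plant a long unbordered word in the needle. Fewer than $n$ offsets then remain possible, one mismatch rules out each of them, and all the rest can be flattened. In the second case, we show that a shortest value of a variable outside $\mathcal N$ consists of $O(n)$ letters and factors of the needle. After Theorem 8, it remains only to bound the exponents, which we do in Section 6.

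## 4 Anchoring Branching Needle Variables

This section proves the following theorem.

**Theorem 9.** *Let $\sigma$ be a model, and let $z$ be a variable of $\mathcal N$ such that $\sigma(z)$ is branching. Then there is a model in which every value has weight $O(n^3)$.*

One would like to treat $z$ as a fresh symbol, but the two ends of the needle prevent this.

**Example 10.** The constraint $\neg\mathrm{Contains}(az,\,zza)\land z\in\{aa,ba\}^*$ has no model. If $z$ is empty, both sides equal $a$. Otherwise $z$ ends in $a$, so $az$ is a factor of $zz$. However, $a\#$ is not a factor of $\#\#a$ for a fresh symbol $\#$. Since $z$ is non-flat and occurs on both sides, this is a counterexample to the equisatisfiability theorem in Section 4 of the arXiv version of [9].

### 4.1 Proof of Theorem 9

Let $w=\sigma(z)=w_0\ell_1\cdots\ell_nw_1$, with $q$ and the $\ell_i'$ as in Definition 3. Display the copies of $w$ that come from $z$:
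$$\sigma(\mathcal N)=g_0\,w\,g_1\cdots w\,g_k,\qquad \sigma(\mathcal H)=h_0\,w\,h_1\cdots w\,h_m,$$
where $k\ge1$ and $0\le m<n$. We first choose a new beginning and a new end for $z$ that give $g_k$ and $g_0$ no new matches.

**Lemma 11.** *There are a word $p$ leading from an initial state to $q$ and a word $s$ leading from $q$ to a final state such that:*

1. *for $0\le j<m$, if $g_k$ is a prefix of a word in $h_j\,p\,\Sigma^*$, then it is a prefix of $h_jw$;*
2. *for $0<j\le m$, if $g_0$ is a suffix of a word in $\Sigma^*s\,h_j$, then it is a suffix of $wh_j$.*

*Proof.* Consider the $n$ candidates $p_i=w_0\ell_1\cdots\ell_{i-1}\ell_i'$. If all of them violate (1), then, since $m<n$, two candidates $p_i$ and $p_{i'}$ with $i<i'$ violate it for the same $j$. The words $h_jp_i$ and $h_jp_{i'}$ differ at a position where $\ell_i'$ differs from $\ell_i$. As $g_k$ is a prefix of an extension of each, it ends before that position. Up to that position, $h_jp_{i'}$ agrees with $h_jw$. So $g_k$ is a prefix of $h_jw$, and there was no violation.

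The choice of $s$ among the words $\ell_i'\ell_{i+1}\cdots\ell_nw_1$ is symmetric. ∎

Now take $c,\lambda,d$ from Lemma 5 with
$$|\lambda|>|p|+|s|+2n+|\sigma(\mathcal N)|+|\sigma(\mathcal H)|.$$
The word $w'=p\,c\,\lambda\,d\,s$ is accepted by $\mathcal A_z$. Let $\sigma'$ be $\sigma$ with the value of $z$ changed to $w'$. Call an assignment $\tau$ *anchored* if $|\tau(x)|=|\sigma'(x)|$ for all $x$ and $\lambda$ occurs in $\tau(z)$ at position $|pc|$. In particular, $\sigma'$ is anchored.

**Lemma 12.** *If $\tau$ is anchored, then every occurrence of $\tau(\mathcal N)$ in $\tau(\mathcal H)$ places each copy of $z$ in the needle exactly on a copy of $z$ in the haystack.*

*Proof.* Each of the $m$ copies of $z$ in the haystack contains a designated occurrence of $\lambda$. Every stretch of $\tau(\mathcal H)$ outside these occurrences has length at most $|ds\,h_j\,pc|<|\lambda|$ for some $j$. So every occurrence of $\lambda$ in $\tau(\mathcal H)$ overlaps a designated one, and coincides with it because $\lambda$ is unbordered. Apply this to the $\lambda$ inside each copy of $z$ in the needle. ∎

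**Lemma 13.** *The assignment $\sigma'$ is a model.*

*Proof.* Suppose that $\sigma'(\mathcal N)$ occurs in $\sigma'(\mathcal H)$. By Lemma 12, copies of $z$ are placed on copies of $z$. Consecutive copies are placed on consecutive copies, because each $g_i$ is shorter than $w'$. Hence, for some $j$ with $0\le j\le m-k$,

- $g_i=h_{j+i}$ for $0<i<k$,
- $g_0$ is a suffix of $h_0w'\cdots w'h_j$, and
- $g_k$ is a prefix of $h_{j+k}w'\cdots w'h_m$.

The last statement remains true with $w$ in place of $w'$. This is trivial if $j+k=m$, and follows from Lemma 11(1) otherwise. In the same way, the second statement remains true by Lemma 11(2). The three statements together now say that $\sigma(\mathcal N)$ occurs in $\sigma(\mathcal H)$, a contradiction. ∎

It remains to make $\sigma'$ light. Call an offset *critical* if it places the needle entirely within the haystack and puts the needle's first copy of $z$ exactly on a copy of $z$. There are at most $m$ critical offsets. They depend only on lengths, so they are the same for all anchored assignments.

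By Lemma 13, at each critical offset some letter of $\sigma'(\mathcal N)$ differs from the letter of $\sigma'(\mathcal H)$ facing it. Each of these two letters is either a constant of its term or sits at some position of some value $\sigma'(x)$. In the latter case, mark that position. At most $2m\le2n-2$ positions are marked in total.

Fix accepting runs for all values. Apply Lemma 2, keeping the marked positions, to each $\sigma'(x)$ with $x\ne z$ and to the two parts $pc$ and $ds$ of $w'$. The resulting assignment $\tau$ satisfies $\Phi$, is anchored, and has all weights at most $12n^3+42n^2$. The chosen mismatches exclude an occurrence at a critical offset, and Lemma 12 excludes all other offsets. So $\tau$ is a model. ∎

## 5 Shortening Haystack-Only Variables

We now keep the value of the needle fixed. The argument assumes nothing about its structure.

**Theorem 14.** *Let $\sigma$ be a model, let $P=\sigma(\mathcal N)$, and let $z$ be a variable that does not occur in $\mathcal N$. Then $\sigma(z)$ can be replaced by a word of weight at most $(5n+8)(3\|P\|+1)$ so that the result is still a model.*

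*Proof.* Keeping the other values fixed, we may assume that $w=\sigma(z)$ is as short as possible. Since $\sigma$ is a model, $P$ is non-empty and is not a factor of $w$. Fix an accepting run $q_0,\dots,q_{|w|}$ over $w$.

If $i<j$ and $q_i=q_j$, then deleting $w[i,j)$ gives a shorter accepted word. This deletion leaves a *seam* in each copy of $z$ in the haystack. By minimality, the new haystack contains $P$. Its factors that cross no seam were already factors of $\sigma(\mathcal H)$. Therefore:

> $(*)$ After any such deletion, $P=P_1P_2$ for some non-empty words $P_1,P_2$ that stand immediately to the left and to the right of a seam.

We use $(*)$ twice.

*The length of $w$ is less than $(n+2)|P|$.* Let $\kappa(i)<|P|$ be the length of the longest suffix of $w[0,i)$ that is a prefix of $P$, as in the Knuth–Morris–Pratt algorithm [12]. If $|w|\ge(n+2)|P|$, then more than $n|P|$ indices $i$ satisfy $|P|\le i\le|w|-|P|$. Two of them, $i<j$, have $q_i=q_j$ and $\kappa(i)=\kappa(j)$. Apply $(*)$. Both indices are at distance at least $|P|$ from the ends of $w$, so $P_1$ is a suffix of $w[0,i)$ and $P_2$ is a prefix of $w[j,|w|)$. Now $|P_1|\le\kappa(i)$, and the words $w[0,i)$ and $w[0,j)$ end in the same $\kappa(i)$ letters. So $P_1$ is also a suffix of $w[0,j)$. Then $P$ is a factor of $w$, a contradiction.

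*The word $w$ has few pieces.* Repeatedly cut off the shortest prefix that is not a factor of $P$. This gives $w=f_1\cdots f_mf$, where $f$ is a factor of $P$ and each $f_i$ is a factor of $P$ followed by one letter. Call $f_i$ *long* if $|f_i|>|P|/2$. By the length bound, at most $2n+3$ pieces are long. For $1\le i<m$, call the boundary between $f_i$ and $f_{i+1}$ *safe* if neither piece is long.

Suppose that the run is in the same state at two safe boundaries, after $f_i$ and after $f_j$, with $i<j$. Delete $f_{i+1}\cdots f_j$ and apply $(*)$. The seam has $f_i$ on its left and $f_{j+1}$ on its right, and neither is a factor of $P$. Hence $|P_1|<|f_i|\le|P|/2$ and $|P_2|<|f_{j+1}|\le|P|/2$, which contradicts $P=P_1P_2$.

So at most $n$ boundaries are safe, and $m-1\le n+2(2n+3)$. Thus $w$ consists of $m+1\le5n+8$ pieces, each of weight at most $3\|P\|+1$. ∎

## 6 Decision Procedure

By Theorem 8, a satisfiable constraint has a model whose values are products of powers, with bases $u_1,\dots,u_M$ of total length $O(n^7)$ over all variables. Keep the bases fixed, and let $\sigma_{\mathbf k}$ be the assignment given by exponents $\mathbf k=(k_1,\dots,k_M)\in\mathbb N^M$. Call an integer *small* if its absolute value is at most $2^{n^{O(1)}}$.

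**Lemma 15.** *If some $\sigma_{\mathbf k}$ is a model, then so is one with small exponents.*

*Proof.* For a base $u$ in the value of $x$, consider the relation $\xrightarrow{u^k}$ on the states of $\mathcal A_x$. It takes at most $2^{n^2}$ values, and its value for $k$ determines its value for $k+1$. So it is periodic in $k$ from $2^{n^2}$ on, with a period of at most $2^{n^2}$. Let $D$ be the product of these $M$ periods and of the lengths of all bases. Then $D$ is small.

Call a formula *simple* if it is a Boolean combination, of any size, of linear congruences modulo divisors of $D$ and of linear inequalities with small integer coefficients and constants. We show that "$\sigma_{\mathbf k}$ is a model" is equivalent to a simple formula in $\mathbf k$. For the regular constraints, this follows from the periodicity just noted.

*Encoding non-containment.* The word $\sigma_{\mathbf k}(\mathcal N)$ is a sequence of polynomially many blocks. Each is a power of a base or a single letter, which we regard as its own base. A block occupies an interval $[A,B)$ whose ends are linear terms in $\mathbf k$. Let $N_a(j)$ be the disjunction, over all blocks and all positions $c$ of the block's base $u$ with $u[c]=a$, of
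$$A\le j<B\ \land\ j\equiv A+c\pmod{|u|}.$$
This simple formula says that position $j$ of the needle exists and carries the letter $a$. Define $H_a(j)$ for the haystack in the same way. The needle is not a factor of the haystack exactly when
$$\forall i\ge0\ \ \exists j\ge0\ \ \bigvee_{a\in\Sigma}\bigl(N_a(j)\land\neg H_a(i+j)\bigr).\tag{1}$$

*Removing the two quantifiers.* We use Cooper's method [7]. Let $\psi$ be a simple formula in whose inequalities $y$ has only the coefficients $0$ and $\pm1$. Each inequality involving $y$ can be written as $y\ge t$ or its negation. Let $T$ consist of these terms $t$ and the term $0$. Then
$$\exists y\ge0\ \psi\quad\iff\quad\bigvee_{t\in T}\ \bigvee_{0\le c<D}\bigl(t+c\ge0\ \land\ \psi[y/t+c]\bigr).\tag{2}$$
Indeed, let $y$ be the least witness. If no $t\in T$ satisfied $y-D<t\le y$, then $y-D$ would be non-negative and would satisfy the same atoms as $y$, contradicting minimality. The converse is immediate. The right-hand side of (2) is again simple.

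Apply (2) to $j$ in (1). In every term of $T$, the variable $i$ has coefficient $0$ or $-1$. The resulting inequalities have the form $t+c\ge t'$ with $t,t'\in T$, so $i$ has coefficient $0$ or $\pm1$ in them. We can therefore remove $\forall i=\neg\exists i\,\neg$ by a second application of (2).

*Finding a small solution.* We now have a satisfiable simple formula in $\mathbf k$. Take a solution, let $\mathbf r$ be its vector of residues modulo $D$, and substitute $\mathbf k=D\mathbf y+\mathbf r$. This fixes the truth values of all congruences. Require $\mathbf y\ge0$, and require each inequality to keep the truth value that it has in the chosen solution. This is a solvable system of integer linear inequalities with small coefficients in $M=O(n^7)$ unknowns. By Fact 6 it has a small solution, which gives a model with small exponents. ∎

This justifies the following nondeterministic procedure.

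> **Algorithm 1.** Input: a constraint $\neg\mathrm{Contains}(\mathcal N,\mathcal H)\land\Phi$.
>
> 1. For each variable $x$, guess a value $\sigma(x)$ as a product of powers, within the bounds of Theorem 8 and Lemma 15. Write the exponents in binary.
> 2. Reject if some $\mathcal A_x$ does not accept $\sigma(x)$.
> 3. Accept if $\sigma(\mathcal N)$ is not a factor of $\sigma(\mathcal H)$, and reject otherwise.

**Theorem 16 (Soundness and completeness).** *Algorithm 1 has an accepting computation exactly when the constraint is satisfiable.*

*Proof.* Steps 2 and 3 test the definition of a model. If a model exists, then Step 1 can guess one, by Theorem 8 and Lemma 15. ∎

**Theorem 17.** *Satisfiability of $\neg\mathrm{Contains}(\mathcal N,\mathcal H)\land\Phi$ is decidable in ExpSpace. Moreover, it is NP-complete.*

*Proof.* The guessed words have at most exponential length. Trying all guesses and writing the words out therefore takes exponential space.

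For membership in NP, note that the guess itself has polynomial size. Step 2 takes polynomial time by repeated squaring of Boolean transition matrices. Repeated squaring also gives straight-line programs of polynomial size for $\sigma(\mathcal N)$ and $\sigma(\mathcal H)$, so Step 3 takes polynomial time by Fact 7. Hardness is Theorem 1. ∎

### 6.1 Adding Chain-Free Word Equations

The corollary drawn in [9] follows in the same way as there. Chain-free word equations with regular constraints can be effectively rewritten into finitely many cases [2, 4]. Each case substitutes terms for the original variables and puts regular constraints on the variables of those terms. The solutions of the system are exactly the instances of these cases. Applying each substitution to $\mathcal N$ and $\mathcal H$ gives finitely many instances of Theorem 17.

**Corollary 18.** *Satisfiability is decidable for the conjunction of a chain-free system of word equations, regular constraints, and one ¬Contains constraint.*

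## 7 Future Work

Two questions from [9] are not answered by this proof. The first concerns conjunctions of several ¬Contains constraints, where the word $\lambda$ planted for one needle may create an occurrence of another needle. The second concerns length constraints. Lemma 2 preserves lengths, but the planting in Section 4 and the deletions in Section 5 do not.

## References

1. P. A. Abdulla, M. F. Atig, Y.-F. Chen, B. P. Diep, L. Holík, D. Hu, W.-L. Tsai, Z. Wu, and D.-D. Yen. Solving not-substring constraint with flat abstraction. In *APLAS 2021*, pages 305–320.
2. P. A. Abdulla, M. F. Atig, B. P. Diep, L. Holík, and P. Janků. Chain-free string constraints. In *ATVA 2019*, pages 277–293.
3. R. Alur and P. Černý. Streaming transducers for algorithmic verification of single-pass list-processing programs. In *POPL 2011*, pages 599–610.
4. Y.-F. Chen, D. Chocholatý, V. Havlena, L. Holík, O. Lengál, and J. Síč. Solving string constraints with lengths by stabilization. *Proc. ACM Program. Lang.*, 7(OOPSLA2):2112–2141, 2023.
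5. Y.-F. Chen, V. Havlena, M. Hečko, L. Holík, and O. Lengál. A uniform framework for handling position constraints in string solving. *Proc. ACM Program. Lang.*, 9(PLDI), 2025. arXiv:2504.07033.
6. M. Chrobak. Finite automata and unary languages. *Theor. Comput. Sci.*, 47:149–158, 1986.
7. D. C. Cooper. Theorem proving in arithmetic without multiplication. *Machine Intelligence*, 7:91–99, 1972.
8. J. von zur Gathen and M. Sieveking. A bound on solutions of linear integer equalities and inequalities. *Proc. Amer. Math. Soc.*, 72:155–158, 1978.
9. V. Havlena, M. Hečko, L. Holík, and O. Lengál. Negated string containment is decidable. In *MFCS 2025*, LIPIcs 345. Technical report: arXiv:2506.22061.
10. A. Jeż. Faster fully compressed pattern matching by recompression. *ACM Trans. Algorithms*, 11(3), 2015. arXiv:1111.3244.
11. J. Karhumäki, F. Mignosi, and W. Plandowski. The expressibility of languages and relations by word equations. *J. ACM*, 47(3):483–505, 2000.
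12. D. E. Knuth, J. H. Morris, and V. R. Pratt. Fast pattern matching in strings. *SIAM J. Comput.*, 6(2):323–350, 1977.
13. M. Lothaire. *Combinatorics on Words*. Cambridge University Press, 2nd edition, 1997.
14. G. S. Makanin. The problem of solvability of equations in a free semigroup. *Math. USSR-Sbornik*, 32(2):129–198, 1977.
15. W. Plandowski. Satisfiability of word equations with constants is in PSPACE. In *FOCS 1999*, pages 495–500.
16. W. Plandowski and W. Rytter. Application of Lempel-Ziv encodings to the solution of word equations. In *ICALP 1998*, pages 731–742.
17. P. Saxena, D. Akhawe, S. Hanna, F. Mao, S. McCamant, and D. Song. A symbolic execution framework for JavaScript. In *IEEE Symposium on Security and Privacy 2010*, pages 513–528.
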